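\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[a4paper,margin=25mm,includefoot]{geometry}
\usepackage[colorlinks=true,allcolors=green!35!black]{hyperref}
\setlist{topsep=2pt,itemsep=0pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\dep}{\mathsf{depth}_2}
\newcommand{\bidim}{\mathsf{bidim}}
\newcommand{\poly}{\mathbf{poly}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\title{Spanning Paths and Cycles without Vortices:\\ A Short Proof of the $\dep$ Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

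\begin{document}
\maketitle

\begin{abstract}
\noindent
Thilikos and Wiederrecht proved that the Irrelevant Vertex Technique applies to \textsc{Spanning Disjoint Paths} on a red-minor-closed class of annotated graphs exactly when the class has bounded $\dep$. Their proof rests on a new structure theorem with surfaces and vortices. We give a short proof that works with a single disc. In a minimal instance, we show that the disc cuts the solution into pieces of which only polynomially many contain red vertices. This reduces the problem to ordinary \textsc{Disjoint Paths}. We obtain the same treewidth bound $2^{\poly(k+d)}$ and the same running time $2^{2^{\poly(k+d)}}\cdot n^2$. For the planar lower bound we give a direct construction that needs no gadgets.
\end{abstract}

\section{Introduction}

Many routing algorithms follow one plan: delete unnecessary vertices until the treewidth is small, then use dynamic programming. Robertson and Seymour showed that this plan always works for \textsc{Disjoint Paths} \cite{RS13,RS21,RS22}. It can fail when the paths must also visit prescribed vertices, and Thilikos and Wiederrecht \cite{TW} determined exactly when it does.

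An \emph{annotated graph} $(G,R)$ is a graph $G$ with a set $R$ of \emph{red} vertices. An instance $(G,R,\T)$ of \textsc{Spanning Disjoint Paths} (\textsc{SDP}) also has a set $\T$ of $k$ pairs of \emph{terminals}. A \emph{solution} consists of $k$ vertex-disjoint paths that join the pairs and together cover $R$. \textsc{Terminal Cyclability} (\textsc{TC}) asks instead for a cycle through all of $R$.

A \emph{red-minor} is obtained by deleting vertices and edges, contracting edges, and uncolouring vertices; a contracted edge gives a red vertex if one of its ends was red. The \emph{$2$-outer-annotated $(n\times n)$-grid} is the grid whose first two rows are red. The largest $n$ for which it is a red-minor of $(G,R)$ is denoted by $\dep(G,R)$.

\begin{definition}[\cite{TW}]
\textsc{SDP} has the \emph{irrelevant vertex property} on a class $\A$ if there is a function $g$ with the following property. For every instance $(G,R,\T)$ with $(G,R)\in\A$, some induced subgraph $G'$ contains $R$ and the terminals, has treewidth at most $g(|\T|)$, and has a solution if and only if $G$ does. For \textsc{TC} the definition is the same, with a constant in place of $g(|\T|)$.
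\end{definition}

\begin{theorem}[Thilikos and Wiederrecht {\cite[Theorems 1.1 and 1.3]{TW}}]\label{thm:main}
For a red-minor-closed class $\A$, the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\A$ has bounded $\dep$, that is, $\A$ excludes some $2$-outer-annotated grid;
\item \textsc{SDP} has the irrelevant vertex property on $\A$;
\item \textsc{TC} has the irrelevant vertex property on $\A$.
\end{enumerate}
\end{theorem}

The purpose of this paper is a simpler proof of Theorem~\ref{thm:main}, with the same bounds.

\paragraph{The positive side.}
Call an instance \emph{tight} if it has a solution and every solution contains every vertex. A solution with the fewest vertices induces a tight instance, so the following theorem is what we need. It includes the Vital Linkage Theorem for spanning linkages \cite[Theorem 4.1]{TW}, which also assumes that the solution is unique.

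\begin{theorem}\label{thm:tight}
There is a function $f(k,d)\in 2^{\poly(k+d)}$ such that every tight instance $(G,R,\T)$ with $|\T|\le k$ and $\dep(G,R)\le d$ satisfies $\tw(G)\le f(k,d)$.
\end{theorem}

The algorithm of \cite[Theorem 1.4]{TW} follows from this and known subroutines.

\begin{theorem}\label{thm:alg}
For an $n$-vertex instance of \textsc{SDP} with $k$ pairs and $d=\dep(G,R)$, one can find a solution, or decide that there is none, in time $2^{2^{\poly(k+d)}}\cdot n^2$.
\end{theorem}

\paragraph{The negative side.}
As in \cite{TW}, the technique already fails for one pair in a planar graph.

\begin{theorem}\label{thm:lower}
There are red-minors $(G,R)$ of $2$-outer-annotated grids, of arbitrarily large treewidth, in which exactly one cycle contains $R$, and this cycle is Hamiltonian. Deleting a suitable edge turns each of them into a tight instance of \textsc{SDP} with one pair.
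\end{theorem}

\paragraph{Related work.}
The proof in \cite{TW} starts from a structure theorem for annotated graphs \cite{GPW} and refines the vortices in it. It then sorts the pieces of a solution by their homotopy type in a surface and treats each kind of loop and link separately. Finally it proves a spanning version of the Annulus Combing Lemma. We need none of these steps. Our one deep ingredient is the irrelevant vertex theorem for ordinary \textsc{Disjoint Paths}. This is the case $R=\emptyset$ of the positive side, and \cite{TW} assumes it as well. Every result we quote is also quoted there, apart from textbook facts and the rooted minor test in Section~\ref{sec:alg}.

Several ideas are borrowed, although we prove what we use. From \cite{TW} we take candles and the grid built from them, the fact that a cross near a red vertex gives a candle, and the treatment of clique minors. That paper also tames a single candle with the ordinary theorem, and reroutes neighbouring strands much as we do in Claim~\ref{cl:few}. Our lower bound has the same ternary shape as its gadgets, and the way we merge cycles there is the classical patching argument \cite{GG}. Lemma~\ref{lem:minimal} and the nested paths in Claim~\ref{cl:frame} follow Golovach, Stamoulis, and Thilikos \cite{GST}. The normal form in Section~\ref{sec:normal} is a version of the dry wells of Cavallaro, Gorsky, Kreutzer, Thilikos, and Wiederrecht \cite{CGKTW}.

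Recently, Bentert, Cavallaro, and Wiederrecht \cite{BCW} reduced \textsc{TC} to logarithmic treewidth under the weaker assumption of bounded bidimensionality. Their proof also builds on the structure theorem.

\subsection{Proof outline and organisation}

In a tight instance, a flat wall that avoids the red vertices and the terminals is actually planar. Large treewidth therefore gives many concentric cycles in a disc (Section~\ref{sec:nest}).

Fix one of these cycles, far from both the centre and the boundary. The pieces of the solution outside it form a chord diagram. The main new step is that \emph{any small set of chords can be attached to a clean grid}, so that bounded $\dep$ becomes a statement about the diagram alone. If many pieces are red, this forces a stretch of the diagram in which all chords are red and lie side by side. There, one path can take over a red piece from its neighbour, which contradicts minimality. So few pieces are red. We delete them and apply the ordinary theorem to the rest (Section~\ref{sec:core}).

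Section~\ref{sec:alg} gives the algorithm and is not needed for Theorem~\ref{thm:main}. Section~\ref{sec:lower} gives the lower bound.

\section{Preliminaries}

\subsection{Basics}

Input graphs are simple, but loops and parallel edges may arise in proofs. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges, and we assume $d\ge1$. A \emph{linkage} is a subgraph whose components are paths, possibly single vertices. Two linkages are \emph{equivalent} if they join the same pairs. A subgraph is \emph{blank} if it has no red vertex.

For $X\subseteq V(G)$, let $\bidim(G,X)$ be the largest $n$ such that $G$ has a model of the $(n\times n)$-grid in which every branch set meets $X$. Thus $\bidim(G,R)\le\dep(G,R)$.

\begin{observation}\label{obs:union}
If $\bidim(G,X)<a$ and $\bidim(G,Y)<b$, then $\bidim(G,X\cup Y)<ab$.
\end{observation}

Indeed, split a grid of order $ab$ into $a^2$ blocks of order $b$. Either every block meets $X$, or all branch sets of some block meet $Y$.

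\begin{observation}\label{obs:cross}
If each of $n$ disjoint connected subgraphs of $G$ meets each of $n$ further disjoint connected subgraphs, then $\tw(G)\ge n-1$.
\end{observation}

Indeed, the unions of one subgraph from each family form a bramble of order at least $n$ \cite{ST}.

\begin{observation}\label{obs:restrict}
Let $L$ solve a tight instance $(G,R,\T)$ and let $U\subseteq V(G)$. Then $(G[U],R\cap U)$, with the ends of the components of $L[U]$ as terminal pairs, is a tight instance.
\end{observation}

Indeed, any solution of the new instance can be substituted for $L[U]$ in $L$.

\begin{lemma}\label{lem:minimal}
Let $B\subseteq G$ have maximum degree at most two, and let $L$ be a solution of $(G,R,\T)$ with the fewest edges outside $B$. Then some red-minor $(H,R)$ of $(G,R)$ gives a tight instance $(H,R,\T)$ with $\tw(L\cup B)\le\max\{2,\tw(H)\}$.
\end{lemma}

\begin{proof}
Every solution in $L\cup B$ uses all edges of $L$ outside $B$. So it contains their ends, the terminals, and the red vertices. Every other vertex has degree at most two in $L\cup B$. Remove these other vertices one by one, suppressing a vertex if it has two non-loop edges and deleting it otherwise. This leaves a tight instance and does not change $\max\{2,\tw\}$.
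\end{proof}

\subsection{Tools from graph minor theory}

The first tool is the ordinary irrelevant vertex theorem. The clique case is \cite[(6.1)]{RS13}, and the bound on $\beta$ is \cite[Theorem 1.3]{CGKTW}.

\begin{proposition}[Robertson and Seymour \cite{RS13,RS21,RS22}; Cavallaro et al.\ \cite{CGKTW}]\label{prop:dp}
There is a non-decreasing function $\beta(k)\in2^{\poly(k)}$, with $\beta\ge2$, such that the following holds. Let $Z\subseteq V(G)$ with $|Z|\le2k$, and suppose that $\tw(G)>\beta(k)$ or that $G$ has a $K_{5k+1}$-minor. Then there is a vertex $v\notin Z$ such that every linkage with all ends in $Z$ is equivalent to one in $G-v$.
\end{proposition}

Hence a blank tight instance with at most $k$ pairs has treewidth at most $\beta(k)$ and no $K_{5k+1}$-minor.

\begin{proposition}[Protopapas, Thilikos, and Wiederrecht \cite{PTW}]\label{prop:clique}
Suppose that $G$ has a $K_t$-model with $t\ge3s$. Then either the all-red $K_s$ is a red-minor of $(G,R)$, or there is a set $S$ of fewer than $s$ vertices such that the component of $G-S$ containing the branch sets that avoid $S$ is blank.
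\end{proposition}

\paragraph{Flat walls.}
We use walls, perimeters, and corners as in \cite{KTW}. Repeatedly peeling off the perimeter of a $(2w+1)$-wall gives $w$ disjoint cycles, its \emph{layers}. A wall $W$ is \emph{flat} in $G$ if there are a subgraph $K\supseteq W$, the \emph{compass}, and a set $\Omega$ of perimeter vertices including the corners, as follows.
\begin{itemize}
\item Every edge of $G$ with an end in $V(K)\setminus\Omega$ belongs to $K$.
\item $K$ is a union of edge-disjoint subgraphs, the \emph{flaps}. Each flap has at most three \emph{nodes}, which include all its vertices that lie in $\Omega$ or in another flap.
\item Each flap has a \emph{cell}, a closed disc with the nodes of the flap on its boundary. Cells meet only in common nodes. They all lie in one closed disc, which has $\Omega$ on its boundary in the order of the perimeter.
\end{itemize}

\begin{proposition}[Chuzhoy and Tan \cite{CT}; Kawarabayashi, Thomas, and Wollan \cite{KTW}]\label{prop:flat}
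There is a polynomial $p$ such that every graph $G$ with $\tw(G)>p(r)$ has an $(r\times r)$-grid minor. Moreover, if $G$ has no $K_t$-minor and $\tw(G)>p(t+r)$, then $G-A$ has a flat $r$-wall for some set $A$ of at most $p(t)$ vertices.
\end{proposition}

The last tool is a pigeonhole argument over $b^2$ disjoint subwalls.

\begin{proposition}[Cavallaro et al.\ \cite{CGKTW}, see {\cite[Proposition 6.4]{TW}}]\label{prop:blank}
There is a polynomial $q$ such that, if $\bidim(G,X)<b$ and $G$ has a flat $q(b+r)$-wall, then its compass contains a flat $r$-wall whose compass avoids $X$.
\end{proposition}

\section{From large treewidth to a disc}\label{sec:nest}

A \emph{nest of order $w$} in an instance is a sequence of disjoint cycles $C_1,\dots,C_w$ in a subgraph that is drawn without crossings in a closed disc $\Delta$, such that
\begin{itemize}
\item the cycles bound closed discs $\Delta_1\subseteq\dots\subseteq\Delta_w=\Delta$,
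\item every edge of $G$ with an end in the interior of $\Delta$ is drawn in $\Delta$, and
\item $\Delta$ contains no red vertex and no terminal.
\end{itemize}

\begin{lemma}\label{lem:nest}
There is a polynomial $\pi$ with the following property. Let $(G,R,\T)$ be tight, with $|\T|\le k$, $\dep(G,R)\le d$, and $\tw(G)>\pi(k+d+w)$. Then some tight instance with at most $\pi(k+d)$ pairs and $\dep$ at most $d$ has a nest of order $w$.
\end{lemma}

\begin{proof}
Let $L$ be a solution, and put $s=(d+1)^2$ and $t=5k+6s$.

\emph{Excluding a clique.} Suppose that $G$ has a $K_t$-model. An all-red $K_s$ would give $\dep(G,R)>d$. So Proposition~\ref{prop:clique} gives a set $S$ with $|S|<s$ and a blank component $U$ of $G-S$ containing at least $t-s+1=5(k+s)+1$ branch sets. By Observation~\ref{obs:restrict}, $U$ carries a blank tight instance with at most $k+s$ pairs. This contradicts Proposition~\ref{prop:dp}.

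\emph{Finding a wall.} Proposition~\ref{prop:flat} now gives a set $A$ and a large flat wall in $G-A$. By Observation~\ref{obs:restrict}, $G-A$ carries a tight instance with at most $k'=k+p(t)$ pairs, solved by $L-A$. By Observation~\ref{obs:union}, its red vertices and terminals together have bidimensionality less than $(d+1)(2k'+1)$. So, for suitable $\pi$, Proposition~\ref{prop:blank} gives a flat $(2w+1)$-wall whose compass contains no red vertex and no terminal of this instance.

\emph{Drawing the flaps.} We claim that each flap can be drawn in its cell. We may ignore loops and parallel edges, and the claim is clear if all vertices of the flap are nodes. Every other vertex lies on a subpath of $L-A$ that runs through the flap from one node to another. There are at most three nodes and $L$ has no cycle, so these subpaths together form a single subpath $P$ of $L-A$. It is induced, since a chord would give a solution with fewer vertices. At most one vertex of the flap is outside $P$, and that vertex is a node. So the flap is a path, or a subgraph of a fan whose nodes are the hub and the two ends of $P$. In both cases it can be drawn as required.

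The compass is now drawn in a disc with the corners on the boundary. A wall has a unique embedding in the sphere, so its layers form a nest.
\end{proof}

\section{Tight instances have no deep nest}\label{sec:core}

For given $k$ and $d$, put
\[
m=2(d+1),\qquad M=2k+36m^3,\qquad N=k+5M,
\]
\[
z=2\beta(k+N)+4,\qquad w=z+d+2\beta(3m)+5.
\]

\begin{theorem}\label{thm:core}
No tight instance with at most $k$ pairs and $\dep$ at most $d$ has a nest of order $w$.
\end{theorem}

Suppose otherwise. Throughout Sections~\ref{sec:normal}--\ref{sec:few}, let $(G,R,\T)$ be a counterexample with the fewest edges, with a solution $L$ and a nest $C_1,\dots,C_w$.

\subsection{Tidying the nest}\label{sec:normal}

\begin{claim}\label{cl:normal}
No solution uses an edge of the nest. Every vertex in $\Delta$ lies on the nest. Every edge in $\Delta$ that is not on the nest belongs to $L$ and joins two consecutive cycles.
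\end{claim}

\begin{proof}
Two operations preserve tightness and do not increase $\dep$. One is deleting an edge outside $L$. The other is contracting an edge of some solution with both ends in $\Delta$; here a solution that misses a vertex after the contraction lifts to one that misses a vertex before it.

Contracting an edge of a cycle $C_i$ preserves the nest. By minimality, no solution uses such an edge, and this holds for \emph{every} nest of order $w$ in $G$. Likewise, an edge on neither $L$ nor the nest could be deleted, and a vertex in $\Delta$ off the nest could be contracted into a neighbour on $L$. Finally, suppose that an edge of $L$ in $\Delta$ has both ends on $C_i$. It can replace one of the two arcs of $C_i$ between its ends, giving a nest that shares an edge with $L$. This is impossible, so by planarity the edge joins consecutive cycles.
\end{proof}

Each vertex of $C_i$ is thus incident with two edges of $L$. Call such an edge \emph{inward} if it leads to $C_{i-1}$ and \emph{outward} otherwise. A \emph{tip} is a vertex with two outward edges.

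\begin{claim}\label{cl:monotone}
No vertex has two inward edges, and $|C_i|\ge i$ for all $i$.
\end{claim}

\begin{proof}
Suppose that both neighbours $x,y$ of $v\in C_i$ on $L$ lie on $C_j$, where $j=i\pm1$. The path $xvy$ and an arc of $C_j$ bound a disc between the two cycles that meets $C_i$ only in $v$. If the arc were a single edge, it could replace $xvy$, contrary to Claim~\ref{cl:normal}. So the arc has an interior vertex, and by planarity this vertex has no edge to $C_i$.

Hence a vertex of $C_i$ with two inward edges gives one on $C_{i-1}$, and so on down to $C_1$, where there are no inward edges. This proves the first statement. Similarly, a tip on $C_i$ gives a tip on $C_{i+1}$. All vertices of $C_1$ are tips, so every cycle has a tip. There are therefore more than $|C_i|$ edges between $C_i$ and $C_{i+1}$, and they have distinct ends on $C_{i+1}$.
\end{proof}

Let $i<w$. We record two consequences.
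\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every vertex of $C_i$ has an outward edge. If we leave $C_i$ by such an edge and follow $L$, we meet $C_{i+1},\dots,C_w$ in consecutive steps. Different starting edges give paths that are disjoint beyond $C_i$.
\item\label{P2} List the edges between $C_i$ and $C_{i+1}$ in their cyclic order. The ends on $C_i$ of two consecutive edges are equal or adjacent on $C_i$. The two edges at a tip of $C_i$ are consecutive.
\end{enumerate}

\subsection{Chords and candles}\label{sec:chords}

The components of $L$ left after deleting all vertices in $\Delta_z$ are called \emph{ears}. The edges between $C_z$ and $C_{z+1}$ are called \emph{points}; we cut their cyclic order anywhere to obtain a linear order. Each point is incident with one ear. An ear with two points is an \emph{arch}, and its points are \emph{mates}. At most $2k$ points have no mate, since their ears contain terminals. A point is \emph{red} if its ear contains a red vertex. The \emph{stick} at a red point is the part of its ear from that point to the nearest red vertex.

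A \emph{selection} is a non-empty set of at most $3m$ arches and sticks, taken from distinct ears. Its \emph{feet} are both points of each arch and the initial point of each stick. Its \emph{frame} is built from a grid with $d+2$ rows and one column for each foot, in order. For each arch, add an edge between the top vertices of its two columns. For each stick, add a red vertex adjacent to the top vertex of its column.

Ears may wander back through the nest many times. The next claim says that we can ignore this.

\begin{claim}\label{cl:frame}
The frame of every selection is a red-minor of $(G,R)$.
\end{claim}

\begin{proof}
From each foot, follow $L$ outward to $C_w$ as in \ref{P1}, and call this path a \emph{rail}. Obtain $G'$ from $G$ by deleting the vertices in $\Delta_z$ and the vertices of the rails not on $C_w$. What remains of the selection is a linkage in $G'$ with at most $3m$ paths and no end in the interior of $\Delta$. Let $B$ be the part of $C_{z+1}\cup\dots\cup C_{w-1}$ in $G'$. The rails cut the annulus between $C_z$ and $C_w$ into sectors, and $B$ consists of one path, possibly empty, for each cycle and sector.

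Choose an equivalent linkage $Q$ in $G'$ with the fewest edges outside $B$, and put $\gamma=\beta(3m)$. Lemma~\ref{lem:minimal}, applied with no red vertices, and Proposition~\ref{prop:dp} give $\tw(Q\cup B)\le\gamma$. It suffices to show that $Q$ avoids $C_{z+1},\dots,C_{z+d+2}$. For then these cycles and the rails form the grid of the frame, and $Q$ with the upper parts of the rails supplies the arches and sticks.

A \emph{dip} is a subpath of $Q$ with both ends on $C_w$ and with non-empty interior in the interior of $\Delta$. It splits the interior of $\Delta$ into two open regions. Its \emph{bay} is the one that does not contain $\Delta_z$. The bay avoids the rails, so it lies in one sector.

Suppose that a dip $P$ meets $C_j$, where $j\le w-2$. Then $C_{j+1}$ meets the bay of $P$, so some subpath of $B\cap C_{j+1}$ runs through the bay with both ends on $P$. This subpath has an interior vertex on $Q$, since otherwise it could replace a part of $P$ and reduce the number of edges outside $B$. That vertex lies on a dip which meets $C_{j+1}$ and whose interior and bay lie in the bay of $P$.

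Now suppose that $Q$ meets $C_j$ with $j\le z+d+2$. Repeating the last step gives dips $P_0,\dots,P_{\gamma+1}$ in one sector, with disjoint interiors, such that $P_i$ meets $C_{j+i}$. Each of them meets each of the $\gamma+2$ paths that the cycles $C_{j+\gamma+1},\dots,C_{j+2\gamma+2}$ have in this sector; note that $j+2\gamma+2\le w-1$. By Observation~\ref{obs:cross}, $\tw(Q\cup B)>\gamma$, a contradiction.
\end{proof}

A \emph{candle} in a frame, rooted at columns $x<y<x'$, consists of two disjoint paths that meet the grid only in its top row. The \emph{cover} joins the tops of $x$ and $x'$, and the \emph{wick} joins the top of $y$ to a red vertex.

\begin{claim}\label{cl:candles}
No frame has $m$ disjoint candles with roots $x_1<y_1<x_1'<x_2<\dots<x_m'$.
\end{claim}

\begin{proof}
Otherwise, extend the candles down by one edge at each root, and keep only the root columns in the lower $d+1$ rows. This gives a grid with $d+1$ rows and $6(d+1)$ columns, with the candles standing side by side on its first row. Split the columns into groups of six, and form $d+1$ branch sets in each group:
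\begin{itemize}
\item the first row without its fifth vertex, with the wick at the second vertex and the cover joining the fourth and sixth;
\item the second row, with the fifth vertex of the first row and the wick there;
\item each of the remaining rows on its own.
\end{itemize}
These sets model the $2$-outer-annotated grid of order $d+1$. By Claim~\ref{cl:frame}, this contradicts $\dep(G,R)\le d$.
\end{proof}

Call an interval $I$ of points \emph{bad} if one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Some point of $I$ has no mate.
\item\label{B2} Some red point $y\in I$ lies strictly between a point $a\in I$ and its mate $b$.
\item\label{B3} $I$ contains points $y<p_1<p_2<p_3<p_4$ such that $y$ is red, and $p_1p_3$ and $p_2p_4$ are pairs of mates that are not red.
\end{enumerate}

\begin{claim}\label{cl:good}
Among any $M$ disjoint intervals, one is not bad.
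\end{claim}

\begin{proof}
Otherwise at least $36m^3$ of them satisfy \ref{B2} or \ref{B3}. Each of these is witnessed by two or three distinct ears with a point in the interval. An ear has at most two points, so each witness shares an ear with at most three others. Hence we can keep $9m^3$ intervals whose witnesses use different ears. In each case below we contradict Claim~\ref{cl:candles}.

Suppose that $m$ of them satisfy \ref{B3}. In each, select the two arches and the stick at $y$. In the frame, go from the red vertex to the top of $y$, along the top row to $p_1$, and over the arch to $p_3$. This is a wick, and the arch $p_2p_4$ is its cover.

Otherwise $8m^3$ of them satisfy \ref{B2}. By symmetry we may assume that $4m^3$ of these have $a<y<b$. If $m$ of the spans $[a,b]$ are disjoint, their arches and sticks give $m$ candles directly. If not, some $m-1$ points meet all the spans, so $4m^2$ spans share a point. Number these from left to right by their intervals. By the Erd\H{o}s--Szekeres theorem \cite{ES}, we can keep $2m$ of them so that the sequence $b_1,\dots,b_{2m}$ is monotone. We have
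\[
a_1<y_1<a_2<y_2<\dots<a_{2m}<\min_i b_i .
\]
Select these $2m$ arches and the sticks at $y_1,y_3,\dots,y_{2m-1}$. For odd $i$, the columns $b_i$ and $b_{i+1}$ are neighbours in the frame. The top edge between them and the two arches form a cover from $a_i$ to $a_{i+1}$ over the stick at $y_i$. Again we have $m$ candles.
\end{proof}

\subsection{Few pieces are red}\label{sec:few}

A \emph{piece} is a component of $L$ left after deleting all vertices in $\Delta_{z-1}$. So a piece consists of ears, points, and vertices of $C_z$.

\begin{claim}\label{cl:few}
Fewer than $N$ pieces contain a red vertex.
\end{claim}

\begin{proof}
Suppose not. At most $k$ pieces avoid $C_z$, since such a piece is a whole path of $L$. In each other piece with a red vertex, mark one red point. This marks at least $5M$ points. By Claim~\ref{cl:good}, some interval that is not bad contains five marked points $y_1<\dots<y_5$. Call the points strictly between $y_1$ and $y_5$ \emph{inner}. As \ref{B1} and \ref{B2} fail, every inner point has a mate in $[y_1,y_5]$, and no red point lies strictly between the two.

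\emph{Every inner point is red.} Otherwise choose inner mates $p<p'$ that are not red and are as close as possible. A point between them would not be red, so its mate would be inner, and by the choice of $p,p'$ it would lie outside $[p,p']$. This would give \ref{B3} with $y=y_1$. So $p$ and $p'$ are consecutive. Their ends on $C_z$ are distinct, as $L$ has no cycle, and hence adjacent by \ref{P2}. The edge between these ends can replace the blank ear, contrary to Claim~\ref{cl:normal}.

It follows that every inner point is next to its mate.

\emph{The piece containing $y_3$.} Call this piece $F$. Two successive points on $F$ are mates or share a tip, so they are consecutive as long as they are inner. Since $F$ contains neither $y_2$ nor $y_4$, its points form an interval strictly between them. Thus $F$ runs between two vertices $x_1,x_2$ of $C_z$ that have inward edges, and all vertices of $C_z$ between $x_1$ and $x_2$ along this interval are tips.

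The point just before the interval is inner, so its mate is the point before that. Mates cannot share a tip. Hence the vertex $x_0$ preceding $x_1$ on $C_z$ is not a tip. Likewise, the vertex $x_3$ following $x_2$ is not a tip.

Let $x_iu_i$ be the inward edge at $x_i$, for $i=0,\dots,3$. These four edges are consecutive between $C_{z-1}$ and $C_z$. We have $u_1\ne u_2$, as $L$ has no cycle. We have $u_0\ne u_1$, since otherwise the edge $x_0x_1$ could replace $x_0u_0x_1$, and likewise $u_2\ne u_3$. By \ref{P2}, $u_1u_2u_3$ is a subpath of $C_{z-1}$, and $u_1,u_2$ are not tips. Their inward edges $u_1v_1$ and $u_2v_2$ are consecutive, and $v_1\ne v_2$ as $L$ has no cycle. So $v_1v_2$ is an edge of $C_{z-2}$.

\emph{Handing over $F$.} In $L$, replace the subpath $v_1u_1x_1Fx_2u_2v_2$ by the edge $v_1v_2$. Then replace the edge $x_3u_3$ by the path $x_3x_2Fx_1u_1u_2u_3$; see Figure~\ref{fig:move}. The result is an equivalent linkage on the same vertices. It is a solution that uses edges of the nest, contrary to Claim~\ref{cl:normal}.
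\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=.9cm,font=\small]
\draw[very thick] (0,2)--(0,1) (1,2)--(1,0) (2,2)--(2,0) (3,2)--(3,1);
\draw[very thick] (6,2)--(6,1) (9,2)--(8,2) (7,2)--(7,1)--(9,1) (7,0)--(8,0);
\foreach \s in {0,6}{
\begin{scope}[shift={(\s,0)}]
\foreach \y in {0,1,2}{\draw[gray] (-.5,\y)--(3.5,\y);}
\draw[very thick,red] (1,2) .. controls (1,3.1) and (2,3.1) .. (2,2);
\node at (1.5,3.15) {$F$};
\foreach \i in {0,1,2,3}{
\fill (\i,2) circle (2pt) node[above left] {$x_{\i}$};
\fill (\i,1) circle (2pt) node[below left] {$u_{\i}$};}
\foreach \i in {1,2}{\fill (\i,0) circle (2pt) node[below left] {$v_{\i}$};}
\end{scope}}
\draw[->] (4.2,1)--(4.9,1);
\end{tikzpicture}
\caption{Handing over $F$. From top to bottom, the grey lines are $C_z$, $C_{z-1}$, and $C_{z-2}$.}
\label{fig:move}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Delete all pieces that contain a red vertex. By Claim~\ref{cl:few} and Observation~\ref{obs:restrict}, this leaves a blank tight instance with at most $k+N$ pairs. Its treewidth is at most $\beta(k+N)$ by Proposition~\ref{prop:dp}. But it contains everything drawn in $\Delta_{z-1}$. Put $j=z/2=\beta(k+N)+2$. By Claim~\ref{cl:monotone} and \ref{P1}, there are $j$ disjoint paths in $\Delta_{z-1}$ that each meet all of $C_j,\dots,C_{2j-1}$. By Observation~\ref{obs:cross}, the treewidth is at least $j-1$, a contradiction.
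\end{proof}

\subsection{The positive side of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $w\in2^{\poly(k+d)}$ be the value in Theorem~\ref{thm:core} for $\pi(k+d)$ pairs and $\dep$ at most $d$. By Lemma~\ref{lem:nest}, we can take $f(k,d)=\pi(k+d+w)$. We assume $f\ge2$.
\end{proof}

\begin{proof}[Proof that i) implies ii) and iii) in Theorem~\ref{thm:main}]
Let $\dep(G,R)\le d$. If there is no solution, take the subgraph induced by $R$ and the terminals. It has no solution either. Every grid minor of $G[R]$ is all red, so this subgraph has treewidth at most $p(d+1)+2k$ by Proposition~\ref{prop:flat}.

If an instance of \textsc{SDP} has a solution, one with the fewest vertices induces a tight instance, of treewidth at most $f(k,d)$. If an instance of \textsc{TC} has a solution, take a shortest cycle $C$ through $R$ and an edge $uv$ of $C$. Then $G[V(C)]-uv$ with the pair $(u,v)$ is tight, so $\tw(G[V(C)])\le f(1,d)+1$.
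\end{proof}

\section{The algorithm}\label{sec:alg}

We show that the vertex deleted by the usual \textsc{Disjoint Paths} algorithm is also irrelevant for \textsc{SDP}, provided that it is chosen away from the red vertices.

\subsection{Subroutines}

The vertex in Proposition~\ref{prop:dp} can be found in time $\poly(k)\|G\|$ from a clique model \cite{RS13}, and in time $2^{2^{\poly(k)}}|G|$ when the treewidth is large \cite{CGKTW} (see \cite[Proposition 3.10]{TW}). Proposition~\ref{prop:clique} takes time $\poly(t)\|G\|$ \cite{PTW}. If $\|G\|\ge2^{t-3}|G|$, a $K_t$-model can be found in time $\mathbf{O}(t\|G\|)$ \cite{RW}. Rooted minors of size $h$ can be tested in time $2^{2^{\poly(h)}}|G|^2$ \cite[Corollary 1.5]{CGKTW}. We need two more statements.

\begin{proposition}[Sau, Stamoulis, and Thilikos \cite{SST}; Cavallaro et al.\ \cite{CGKTW}]\label{prop:find}
There are functions $a(t)\in\poly(t)$ and $\tau\in2^{\poly(t)}\poly(b+r+h)$ such that, given $G$ and $X$ with $\bidim(G,X)<b$, one can find one of the following in time $2^{\poly(\tau)}(|G|+\|G\|)$:
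\begin{enumerate}[label=\roman*)]
\item a $K_t$-model;
\item a tree-decomposition of width at most $\tau$;
\item a set $A$ with $|A|\le a(t)$ and, in $G-A$, a flat $r$-wall with a compass $K$ of treewidth at most $\tau$ and $h$ disjoint cycles. Here $K$, $X$, and the cycles are pairwise disjoint, and every $K$--$X$ path in $G-A$ meets all the cycles.
\end{enumerate}
\end{proposition}

This is the flat wall algorithm of \cite{SST} followed by Proposition~\ref{prop:blank}. The cycles are outer layers of the resulting wall, and $K$ comes from its centre.

\begin{proposition}[Cavallaro et al.\ \cite{CGKTW}]\label{prop:centre}
There is a function $r(a,b,\ell)\in2^{\poly(a+b)}\poly(\ell)$ with the following property. Let $|A|\le a$, and let a flat $r(a,b,\ell)$-wall in $G-A$ be given, with a compass $K$ of treewidth at most $\tau$. In time $2^{\poly(a+b+\tau)}\poly(\ell)(|G|+\|G\|)$ one can find $v\in V(K)$ as follows. Let $G'$ be any induced subgraph containing $K$ and $A$, and let $Q$ be a linkage in $G'$ with at most $\ell$ paths whose set of ends avoids $K$ and has bidimensionality at most $b$ in $G'$. Then $Q$ is equivalent to a linkage in $G'-v$.
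\end{proposition}

This combines two results of \cite{CGKTW}, restated in \cite[Propositions 5.3 and 6.6]{TW}: a homogeneous subwall can be computed, and its centre is irrelevant. Homogeneity depends only on $G[V(K)\cup A]$, so one vertex serves all $G'$.

\subsection{Finding an irrelevant vertex}

For $S\subseteq V(G)$, obtain $G^S$ by replacing each vertex of $S$ with two copies that have the same neighbours, and let $S^*$ be the set of copies. Cut a solution $L$ at $S$ and add the unused copies as one-vertex paths. This gives a linkage $L^S$ in $G^S$ with at most $k+2|S|$ paths, in which every copy is an end. Any equivalent linkage that covers $R\setminus S$ gives a solution once the copies are identified again.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first compute $d$ by testing grids of increasing order. To test for a red-minor, attach a pendant root to each red vertex of the pattern, add the same roots to $G$, each adjacent to all of $R$, and test for a rooted minor. Now let $T$ be the set of terminals, and put $s=(d+1)^2$, $t=5k+6s$, and $f=f(k,d)$. We delete vertices outside $R\cup T$ as follows.

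\emph{Given a $K_t$-model.} Find $S$ and the blank component $U$ as in Lemma~\ref{lem:nest}. Put $H=G^S[V(U)\cup S^*]$ and $Z=S^*\cup(T\cap V(U))$. For any solution $L$, the paths of $L^S$ that meet $U$ lie in $H$ and end in $Z$. The other paths meet $H$ only in $S^*$, and we regard those vertices as one-vertex paths of $H$. Since $|Z|\le2(k+s)$ and $H$ has a $K_{5(k+s)+1}$-minor, Proposition~\ref{prop:dp} gives a vertex of $U$ that can be deleted.

\emph{Dense graphs.} Suppose that $D=\lfloor\|G\|/|G|\rfloor\ge2^t+2s+2\beta(k+s)$. Find a subgraph of minimum degree at least $D$, a $K_t$-model in it, and then $H$ and $Z$ as above. This takes time $\poly(t)Dn$. Now $H$ has a subgraph of minimum degree greater than $D-s$. So we can delete at least $D/2$ vertices in turn by the treewidth case of Proposition~\ref{prop:dp}, and the time per deleted vertex is linear in $n$.

\emph{Sparse graphs.} Otherwise apply Proposition~\ref{prop:find} with $X=R\cup T$, $h=f+2$, and $r=r(2a,b,\ell)$, where
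\[
a=a(t),\qquad b=(d+1)^2(2k+1)(2a+1),\qquad \ell=3(k+2a)+f+1 .
\]
Outcome i) was handled above. In outcome iii), let $v$ be given by Proposition~\ref{prop:centre} for $G^A$ and $A^*$. We show that $v$ can be deleted.

Choose a solution $L$ with the fewest edges outside the $h$ cycles. By Lemma~\ref{lem:minimal} and Theorem~\ref{thm:tight}, its union with the cycles has treewidth at most $f$. By Observation~\ref{obs:cross}, at most $f+1$ disjoint subpaths of $L$ meet all the cycles. Consider the components of $L^A-V(K)$ that meet $R\setminus A$. At most $2(k+2a)$ of them contain an end of $L^A$. The others avoid $A^*$ and have a neighbour in $K$, so they meet all the cycles, and there are at most $f+1$ of them.

From each such component, delete the subpath from its first to its last vertex in $R\setminus A$. This leaves an induced subgraph $G'$ of $G^A$ containing $K$ and $A^*$, and a linkage $Q$ with at most $\ell$ paths. The ends of $Q$ avoid $K$. They lie in $A^*\cup T\cup Y\cup Y'$, where $Y$ and $Y'$ are the predecessors and successors of the deleted subpaths. Each of $Y$ and $Y'$ is matched to deleted red vertices, so it has bidimensionality at most $d$ in $G'-A^*$. By Observation~\ref{obs:union}, and as $|A^*|\le2a$, the ends of $Q$ have bidimensionality at most $b$ in $G'$. Hence $Q$ is equivalent to a linkage in $G'-v$. Restoring the deleted subpaths gives a solution in $G-v$.

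\emph{Small treewidth.} After at most $n$ deletions we reach outcome ii), with $\tau\in2^{\poly(k+d)}$. We finish with the standard dynamic programme for disjoint paths, which records the degrees of the bag vertices and how the partial paths pair up. The only change is that a red vertex may be forgotten only if it is covered. This finds a solution, if there is one, in time $2^{\poly(k+\tau)}n$.
\end{proof}

\section{Tight instances of large treewidth}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $n\ge2$ and let $X=\{1,\dots,3^n-1\}$.

\emph{The blank part.} For $j=0,\dots,n-1$, let \emph{row $j$} be a path on the vertices $(x,j)$, where $x\in X$ is divisible by $3^j$, in order of $x$. Add the \emph{vertical} edge from $(x,j)$ to $(x,j+1)$ whenever both vertices exist. In row $j$, contract the edge between the columns $3^j(3i+1)$ and $3^j(3i+2)$ for every $i$, and call the resulting vertices \emph{tips}. Tips and other vertices alternate along each row. The contracted pairs of columns form a perfect matching $\mu$ on $X$.

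\emph{The red part.} A partition of $X$ into intervals of even length defines another perfect matching $\nu$: match the two ends of each interval, and match its other elements in consecutive pairs. We choose the partition so that $\mu\cup\nu$ is a single cycle. Start with intervals of length two, and maintain that each interval lies on one cycle of $\mu\cup\nu$. While there are several cycles, some neighbouring intervals $[a,b]$ and $[b+1,c]$ lie on different ones. Merge these intervals. This replaces the pairs $\{a,b\}$ and $\{b+1,c\}$ by $\{a,c\}$ and $\{b,b+1\}$, and so merges the two cycles.

For each pair $\{x,y\}\in\nu$, add a red vertex adjacent to $(x,0)$ and $(y,0)$. Call the result $(G,R)$. The edges outside the rows form a Hamiltonian cycle $C$.

\emph{It is a red-minor.} Take a grid with columns $X$ and rows $-2,\dots,n-1$, the first two of them red. The blank part is a minor of rows $0,\dots,n-1$ in the evident way. Join the two ends of each interval by a path that goes up to row $-2$ and along it. Join the other pairs of $\nu$ through row $-1$. These paths have disjoint red interiors, and contracting the interiors gives $(G,R)$.

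\emph{The cycle is unique.} Let $C'$ be a cycle through $R$. Red vertices have degree two, so $C'$ contains all edges that enter row $0$ from above. Suppose that it contains all edges entering row $j$ from above. Each tip has two of these, and every edge of row $j$ is incident with a tip, so $C'$ uses no edge of row $j$. Every other vertex of the row must then use its downward edge. By induction, $C'=C$.

\emph{The treewidth is large.} Put $i=\lfloor n/2\rfloor$. The columns $3^i,2\cdot3^i,\dots,i\cdot3^i$ give $i$ disjoint paths that each meet rows $0,\dots,i-1$. By Observation~\ref{obs:cross}, $\tw(G)\ge i-1$.

Finally, let $uv$ be an edge with $u$ red. The only solution of $(G-uv,R,\{(u,v)\})$ is $C-uv$, so this instance is tight, and its treewidth is at least $i-2$.
\end{proof}

\begin{proof}[Proof that each of ii) and iii) implies i) in Theorem~\ref{thm:main}]
If $\dep$ is unbounded on $\A$, then $\A$ contains all the instances of Theorem~\ref{thm:lower}. Each of them has a solution, but no proper induced subgraph containing $R$ and the terminals does. Their treewidth is unbounded, so neither problem has the irrelevant vertex property.
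\end{proof}

\section{Conclusion}

The exponential part of our bound comes only from the ordinary theorem: the proof gives $f(k,d)\le\poly\bigl(k+d+\beta(\poly(k+d))\bigr)$. It uses the bound on $\dep$, as opposed to bidimensionality, in just one place, Claim~\ref{cl:candles}. We do not recover the local structure theorem of \cite{TW}, which is of independent interest. It is natural to ask whether the results of \cite{BCW} on bounded bidimensionality can also be proved with a single disc.

\end{document}
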